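# Strategy Logic with Imperfect Information beyond Hierarchical Instances: A Trichotomy for One-Goal Sentences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking Strategy Logic with imperfect information and perfect recall is known to be decidable when each strategy is at least as informed as those quantified before it. We determine exactly when this assumption can be dropped for one-goal sentences. A *pattern* is a quantifier prefix together with an arbitrary preorder stating who sees what the others see and do. Every pattern falls into one of three explicitly described classes. In the first, all LTL goals are decidable in elementary time. In the second, reachability and safety goals are decidable but Ackermann-hard, and LTL goals are undecidable. In the third, reachability and safety goals are both undecidable.

The first two classes both go beyond hierarchical instances, and the second admits any number of pairwise incomparable players. To decide it, we introduce tree automata whose states are hypergraphs, and prove a well-quasi-order theorem strong enough to survive quantifier alternation. Six undecidable patterns account for the third class.

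## I. Introduction

Strategy Logic [1] specifies multi-player games by quantifying over strategies. Its extension SLii, due to Berthon, Maubert, Murano, Rubin and Vardi [2], [3], attaches an observation to each quantifier. Model checking is undecidable in general, but they prove it decidable on *hierarchical instances*.

That condition excludes two things. One is a *fork*, a pair of players with incomparable information. The other is an *inversion*, where a player commits to a strategy before a less informed one does. Both arise naturally. Suppose that two components have private sensors and share a bus. Is it true that, whatever programs they run, a supervisor who knows these programs but sees only the bus can keep the system safe? This question contains a fork and two inversions.

For distributed synthesis, Finkbeiner and Schewe identified exactly the decidable architectures [4]. We solve the corresponding problem under arbitrary quantifier alternation, for sentences with one temporal goal. We classify all quantifier prefixes under all information preorders (Theorem 2).

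The answer is that the hierarchy can be broken at one place. A single block of quantifiers, the *team*, may be better informed than the players quantified after it, provided those players are equally informed.

- If the team has the opposite polarity to the final path quantifier, it must be free of forks, and then every LTL goal is decidable.
- If it has the same polarity, forks inside it are allowed. Reachability and safety goals are then decidable, though not in primitive recursive time.

The question about the supervisor is of the second kind. Up to elementary equivalences, every other departure from hierarchy is undecidable.

**Related work.** The undecidability of forks and the decidability of hierarchies in synthesis go back to [5], [6], [7]. Later work relaxes the hierarchy over time [8], adds knowledge operators to hierarchical instances [9], assumes that all actions are public [10], or studies synthesis under message adversaries [11].

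The closest results on inversions are those of Chatterjee and Doyen [12], [13], who study the prefix ∃∀∃. They solve it for parity goals when the first player is less informed than the second; see also [14]. In the opposite case, they solve reachability and safety when the first player has perfect observation, and show that non-elementary memory is needed. Our hypergraphs generalise their counting abstraction. We allow a partially informed team with forks in place of the perfectly informed player, and any number of alternations before and after it.

Our order on hypergraphs is a labelled, multi-sorted variant of the homomorphic image order [15]. Its analysis borrows sunflowers from Erdős and Rado [16] and arrays from Nash-Williams [17]. The two final algorithms follow the backward and forward methods for well-structured systems [18].

**Outline.** Section II defines patterns, states the classification, and applies it to stochastic games. Sections III and IV treat the first two classes. Section V treats all remaining patterns.

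## II. One-goal SLii and its patterns

### A. Notation

We write [m] for {1,…,m} and ε for the empty word. B⁺(X) is the set of positive Boolean formulas over X, including true and false. For a preorder ≼, we write ≡ for its equivalence and ≺ for its strict part.

### B. Syntax and semantics

**Definition 1 (Games).** A game G over a finite set of players consists of:

- a finite set V of positions labelled with atomic propositions, and an initial position v_ι;
- a finite non-empty action set Ac_a for each player a;
- a function δ that maps a position and a joint action to a non-empty set of positions;
- an equivalence ∼_a on V for each player a.

We write O_a for the set of ∼_a-classes and [v]_a for the class of v. Unless stated otherwise, *players observe their own actions*: there are maps act_a : O_a → Ac_a such that w ∈ δ(v,c) implies act_a([w]_a) = c_a.

A *strategy* of a is a map σ_a : O_a* → Ac_a. An *outcome* of a profile from v₀ is a play v₀v₁… with v_{i+1} ∈ δ(v_i,c), where c_a = σ_a([v₁]_a…[v_i]_a). We say that *Nature* resolves the nondeterminism.

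**Definition 2 (One-goal sentences).** A one-goal sentence has the form

  Q₁a₁ … Q_n a_n P ψ,

where a₁,…,a_n lists the players, Q_i ∈ {∃,∀}, P ∈ {E,A}, and the *goal* ψ is an LTL formula. Each Q_i ranges over the strategies of a_i. The path quantifiers E and A range existentially and universally over the outcomes from v_ι.

This is the SLii sentence in which each quantified strategy is bound to its own player, and Nature is a perfectly informed player quantified last. We use the following case of the known result.

**Theorem 1 ([2], [3]).** *If ∼_{a_n} ⊆ … ⊆ ∼_{a₁}, the truth of a one-goal sentence is decidable, in elementary time for each fixed n. Players need not observe their own actions.*

### C. Model checking and patterns

**Definition 3 (Patterns).** A *pattern* Π is a prefix Q₁a₁…Q_n a_n P with a preorder ≼ on its players. A game *respects* Π if a ≼ b implies ∼_b ⊆ ∼_a. The *model-checking problem for Π* takes such a game and a goal, and asks whether the resulting sentence is true.

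Thus a ≼ b means that b sees what a sees and does. *Reachability* goals have the form F p, and *safety* goals the form G p.

Three operations preserve decidability and complexity.

- **Swapping.** Adjacent strategy quantifiers of the same kind commute. A maximal sequence of them is a *block*.
- **Duality.** Negation exchanges ∃ with ∀, E with A, and reachability with safety.
- **Absorption.** The last player can be deleted if he has the same polarity as P. Indeed, Nature can choose his actions, since any one sequence of actions is produced by some strategy. Lemma 7 gives the reverse reduction.

It therefore suffices to classify *normal* patterns: those where P = E and the last strategy quantifier, if there is one, is universal.

**Definition 4 (Types I and II).** Suppose that, after swapping, a normal pattern has the form

  Q₁a₁ … Q_k a_k  Q t₁ … Q t_m  Q′₁b₁ … Q′_l b_l  E,  (1)

where k,m ≥ 0, l ≥ 1, and

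  a₁ ≼ … ≼ a_k ≼ b₁ ≡ … ≡ b_l ≺ t_j for all j ∈ [m].

We call t₁,…,t_m the *team*. The pattern has:

- *type I* if m = 0, or if Q = ∀ and the team is totally preordered;
- *type II* if m ≥ 1 and Q = ∃, with no condition on the preorder inside the team.

The pattern without players also has type I.

**Theorem 2 (Trichotomy).** *Let Π be a normal pattern.*

1. *If Π has type I, model checking is decidable in elementary time for LTL goals.*
2. *If Π has type II, model checking is decidable and Ackermann-hard both for reachability goals and for safety goals. It is undecidable for goals GF p.*
3. *Otherwise, model checking is undecidable both for reachability goals and for safety goals.*

**Example (Supervision).** The question of the introduction is ∀t₁∀t₂∃b A G *safe*, where b ≺ t₁ and b ≺ t₂. Its dual has type II, so it is decidable. Adding a second supervisor ∃b′ with b ≺ b′ ≼ t₁ makes it undecidable. The prefix ∃t∀b∃b′ A with b ≡ b′ ≺ t is not hierarchical either, but its dual has type I.

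### D. An application to stochastic games

Give each transition of a game a positive probability. A profile then reaches p with positive probability exactly when E F p holds. Against fixed pure strategies, a randomised opponent is a mixture of pure ones, so we need only consider pure opponents.

**Corollary 1.** *Suppose that each member of a team sees the observations and actions of a single opponent. It is decidable whether the team has pure strategies that reach p with positive probability. For a team of one player, almost-sure reachability with a pure strategy is decidable too.*

For a single perfectly informed player this is due to [12], whose idea of repeating a positively winning strategy we reuse.

*Proof.* The first claim is Theorem 2(2). For the second, let t be the player and b the opponent. Using a hidden bit, we may assume that p stays true once reached.

A *belief* is a non-empty set B ⊆ V. Its update under an action c of t and a class o ∈ O_t is the set of positions in o that can follow a position of B when t plays c. Given a family 𝒲 of beliefs, c is *safe* at B if all non-empty updates under c lie in 𝒲.

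Let 𝒲 be the largest family with the following property. For every B ∈ 𝒲 and v ∈ B, some strategy uses only safe actions starting from belief B, and reaches p from v with positive probability against every opponent.

We compute 𝒲 by repeated deletion. First delete beliefs that have no safe action. Then test the property by Theorem 2(2), in the game that tracks the belief and interprets each unsafe action as a fixed safe one.

Consider the beliefs B for which one strategy wins almost surely from all v ∈ B. They form a family with the above property, because the continuation of such a strategy wins from every update. So almost-sure winning implies {v_ι} ∈ 𝒲.

Conversely, suppose {v_ι} ∈ 𝒲. By Lemma 4 below, the strategies witnessing the property can be chosen to work within a common horizon h. Player t plays safe actions, in phases. A phase that begins with belief {v₁,…,v_s} has s slots of length h. In slot i, he picks a position w reachable from v_i along the observations made in this phase, if there is one. He then follows the witness for w and his current belief.

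Suppose the phase actually begins in v_i. The observations of t record both players' actions, so the path to w chosen in slot i is consistent with both strategies. Hence each phase reaches p with conditional probability at least λ^{h|V|}, where λ is the least positive transition probability. So p is reached almost surely. ∎

## III. Patterns of type I

We show that, under the path quantifier A, a best-informed existential player can be replaced by a less informed one, wherever he occurs in the prefix. The proof uses signatures as in [19]. It compares them in the Kleene–Brouwer order, as in Martin's proof of analytic determinacy [20], so that comparisons depend only on the past.

**Lemma 1 (Coarsening).** *Let t be a player of G and ≈ an equivalence with ∼_t ⊆ ≈ ⊆ ∼_a for all a ≠ t. Assume that the players other than t observe their own actions. Given ψ, one can build in elementary time a game G′, whose positions extend those of G, such that:*

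- *t has observation ≈, and the others keep their observations and actions;*
- *every sentence that quantifies t existentially and ends in Aψ has the same value in G and G′.*

*Proof.* Let O = V/≈. Each word x over O_t projects to a word x̄ over O.

Build a deterministic parity automaton D over Ac_t × O_t. It accepts (c₀,o₁)(c₁,o₂)… if ψ holds on every play from v_ι that is possible with these actions and observations of t and arbitrary actions of the others. A run is accepting if its least recurring priority is even.

A strategy σ of t assigns to each x ∈ O_t* a state q_σ(x) of D. Call π ∈ O^ω *σ-good* if the run induced by σ is accepting along every infinite word that projects to π.

Fix strategies for the other players. Call π *compatible* if the actions it records for these players are those their strategies prescribe along π. Then

  Aψ holds iff every compatible π is σ-good.  (2)

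The game G′ runs D alongside G, hiding its state. An action of t in G′ is a map from states of D to Ac_t, and is applied to the current state. Each strategy θ of t in G′ thus induces a strategy σ_θ in G with the same outcomes. By (2), it suffices to find, for every σ, some θ such that all σ-good words are σ_θ-good. For then σ_θ does at least as well as σ against all profiles of the others.

*Signatures.* For a word x of length n, consider the priorities of q_σ(x_{≤i}) for i ≤ n. For each odd priority d, let w_d(x) = (i₀,i₁,…,i_j). Here i₀ is the last index with priority below d, or 0 if there is none, and i₁ < … < i_j are the later indices with priority d.

In the Kleene–Brouwer order, w < w′ if w properly extends w′ or is smaller at their first difference. This order is linear, and it well-orders every tree of sequences that has no infinite branch. We order the *signatures* (w₁(x),w₃(x),…) lexicographically.

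For ρ ∈ O* and a state q, let x(ρ,q) have least signature among the finitely many x with x̄ = ρ and q_σ(x) = q. Put θ(ρ)(q) = σ(x(ρ,q)), choosing arbitrarily if there is no such x.

*Correctness.* Let π be σ-good, and let W_d be the set of all w_d(x) such that x̄ is a prefix of π. If the prefix closure of W_d had an infinite branch, König's lemma would give a word projecting to π whose least recurring priority under σ is d. So W_d is well-ordered.

Let o₁o₂… project to π, and let q₀q₁… be its run under σ_θ. By induction, x_n = x(π_{≤n},q_n) exists. Indeed, x_n o_{n+1} is a candidate for x_{n+1}, so the signature of x_{n+1} is at most that of x_n o_{n+1}.

Suppose that the least recurring priority d of this run is odd. For large n, appending o_{n+1} to x_n leaves w_e unchanged for all odd e < d. It does not increase w_d, and it decreases w_d whenever q_{n+1} has priority d. This gives an infinite descent in the lexicographic product W₁ × W₃ × … × W_d, a contradiction. ∎

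**Proof of Theorem 2(1).** If m = 0, apply Theorem 1. Otherwise dualise, so that the team is existential and the path quantifier is A, and sort the team as t₁ ≼ … ≼ t_m.

Use Lemma 1 to give t_m the observation of t_{m−1}, and merge these two players into one. Lemma 1 does not require t to observe his own actions, so we can repeat this step. Finally, give the remaining team player the observation of b₁. After these m elementary transformations, Theorem 1 applies. ∎

## IV. Patterns of type II: decidability with forks

For type II, the relevant state of the game is a hypergraph of unbounded size. Its vertices are the views of team members, and its edges represent the histories compatible with the observations of b₁. We first study the order on these hypergraphs.

### A. Strong well-quasi-orders

Let [ℕ]^r be the set of increasing r-tuples. A quasi-order W is *r-good* if for every F : [ℕ]^r → W there are i₀ < … < i_r with

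  F(i₀,…,i_{r−1}) ≤ F(i₁,…,i_r).

Being 1-good means being a well-quasi-order (wqo). We call W a *strong wqo* if it is r-good for every r. This is the finite-rank part of the notion of better-quasi-order [17].

For finite sets P,P′ ⊆ W, define two orders:

- P ≤_∨ P′ if each element of P is below some element of P′;
- P ≤_∧ P′ if each element of P′ is above some element of P.

The following lemma is standard.

**Lemma 2.** *If W is a strong wqo, so are its finite subsets under ≤_∨ and under ≤_∧.*

*Proof.* Suppose that F witnesses the failure of r-goodness. For ≤_∨, choose F′(i₀,…,i_r) in F(i₀,…,i_{r−1}) below no element of F(i₁,…,i_r). For ≤_∧, choose it in F(i₁,…,i_r) above no element of F(i₀,…,i_{r−1}). In either case F′ shows that W is not (r+1)-good. ∎

For a finite label set Λ, let H(Λ,m) be the set of finite subsets of Λ × ℕ^m. We call these *hypergraphs* and their elements *edges*. A *renaming* is a tuple f of m maps from ℕ to ℕ, not necessarily injective. It acts by

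  f(λ,u₁,…,u_m) = (λ,f₁(u₁),…,f_m(u_m)).

Put K ≤ K′ if K ⊆ f(K′) for some renaming f. This is a decidable quasi-order.

**Theorem 3.** *H(Λ,m) is a strong wqo.*

We describe limits of sequences of hypergraphs by *schemes*, which are finite subsets of Λ × (ℕ ∪ {∗})^m. An edge *matches* a tuple of a scheme if they agree on the label and on all entries other than ∗. Renamings act on schemes by fixing ∗. Write K ⊑ S if, for some renaming f, every edge of K matches a tuple of f(S).

**Lemma 3 (Limits).** *Every infinite sequence of hypergraphs has a subsequence (K_j) and a scheme S such that:*

- *(a) K_j ⊑ S for all j;*
- *(b) if K ⊑ S, then K ≤ K_j for all large j.*

*Proof.* Neither property is affected by applying a separate bijective renaming to each K_j.

A *k-flower* for a tuple τ is a sequence of k edges that match τ and are pairwise different in each ∗-coordinate of τ. If τ has no ∗, one matching edge yields flowers of every size.

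We maintain a scheme S such that every edge of every K_j matches a tuple of S. Initially, S consists of the tuples (λ,∗,…,∗).

Suppose that, for some τ ∈ S and k ≥ 1, infinitely many K_j contain no k-flower for τ. Keep only these, and take a maximal flower in each, possibly empty. Every edge of K_j that matches τ agrees with an edge of this flower in some ∗-coordinate. For K_j we may therefore replace τ by at most km tuples, each obtained by filling in one ∗. The resulting schemes have bounded size. After bijective renamings and passing to a subsequence, they are all equal.

Each such step replaces a tuple by finitely many tuples with fewer stars, so the process terminates. Then (a) holds. Moreover, for every τ ∈ S and every k, all but finitely many K_j contain a k-flower for τ.

For (b), let f witness K ⊑ S. For each edge e of K, choose τ_e ∈ S such that e matches f(τ_e). For large j, we successively choose edges e′ ∈ K_j matching τ_e whose entries in the ∗-coordinates are fresh: they occur in that coordinate neither in S nor in an earlier chosen edge. This is possible because the number of forbidden entries is bounded independently of j, and each excludes at most one edge of a flower.

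Let g agree with f on the entries of S, and send the fresh entries of each e′ to the corresponding entries of e. Then g(e′) = e for all e, so K ⊆ g(K_j). ∎

*Proof of Theorem 3.* We prove r-goodness by induction on r, for all Λ at once. The case r = 0 is trivial. Let F : [ℕ]^{r+1} → H(Λ,m).

There are an infinite set Y and schemes S(s), for s ∈ [Y]^r, such that (a) and (b) hold for S(s) and the sequence of all F(s,j) with j ∈ Y beyond s. To see this, build Y one element at a time, as in the proof of Ramsey's theorem. Before each choice, use Lemma 3 to thin the infinite set of remaining candidates, once for each untreated r-tuple of chosen elements.

Encode a scheme as a hypergraph over Λ × 2^{[m]} by replacing ∗ with 0 and recording the starred coordinates in the label. The induction hypothesis gives i₀ < … < i_r in Y and a renaming f with

  S(i₀,…,i_{r−1}) ⊆ f(S(i₁,…,i_r)).

With (a), this yields F(i₀,…,i_r) ⊑ S(i₁,…,i_r). By (b), F(i₀,…,i_r) ≤ F(i₁,…,i_r,j) for large j ∈ Y. ∎

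### B. Well-structured tree automata

Fix a pattern (1) of type II, a game that respects it, and a goal F p or G p. Add a hidden bit to the positions, recording whether p has held at some time (for F p) or at all times (for G p). Let Z be the set of positions where this bit is true, and let ψ_h say that the position after h steps is in Z. Then ψ_h is increasing in h for reachability and decreasing for safety.

**Lemma 4 (Finite horizons).** *The sentence with goal F p holds iff it holds with goal ψ_h for some h. The sentence with goal G p holds iff it holds with goal ψ_h for every h.*

*Proof.* Strategy spaces are compact, and the set X_h of profiles satisfying Eψ_h is clopen. The profiles satisfying E F p form the increasing union of the X_h. By König's lemma, those satisfying E G p form the decreasing intersection. Both quantifiers preserve clopen sets and, by compactness, commute with such unions and intersections. ∎

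Write O_i for O_{a_i}, and put O₀ = {V}. Let C_i be the set of joint actions of a₁,…,a_i. If o is contained in a class o′ ∈ O_a, the *residual* σ_a/o is the strategy x ↦ σ_a(o′x). Residuals of profiles are taken componentwise.

**Definition 5.** An *automaton of level i* has a recursive state set S, a decidable subset Acc, and a computable map Δ : S × C_i → B⁺(O_i × S). For a profile σ of a₁,…,a_i, define truth values as follows:

- ⟦s⟧₀(σ) holds iff s ∈ Acc;
- ⟦s⟧_{h+1}(σ) is the value of Δ(s,σ(ε)) when each atom (o,s′) has the value ⟦s′⟧_h(σ/o).

The automaton is *well-structured* if S carries a decidable strong wqo and:

- (W1) if s ≤ s′, then ⟦s⟧_h implies ⟦s′⟧_h for every h;
- (W2) from h one can compute a finite set S_h ⊆ S such that every s has some s′ ∈ S_h with ⟦s⟧_j = ⟦s′⟧_j for all j ≤ h.

### C. Translating sentences to automata

**Lemma 5 (Translation).** *For each i ≤ k, one can build a well-structured automaton of level i with a state s_i such that ⟦s_i⟧_h(σ) is the value under σ of*

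  *Q_{i+1}a_{i+1} … Q_k a_k ∃t₁ … ∃t_m Q′₁b₁ … Q′_l b_l Eψ_h.*

*For every state s, the value ⟦s⟧_h is increasing in h for reachability and decreasing in h for safety.*

*Proof.* We proceed by downward induction on i.

**Level k.** The state set is H(V,m). Let τ range over families that assign a strategy τ_{j,n} of t_j to each j ∈ [m] and n ∈ ℕ. Let β = (β₁,…,β_l) range over profiles of b₁,…,b_l. Define val_h(K,σ) as the value of

  ∃τ Q′₁β₁ … Q′_l β_l : for some (v,u) ∈ K, some outcome from v of (σ, τ_{1,u₁},…,τ_{m,u_m}, β) satisfies ψ_h.

We call the part after the colon the *matrix*. The initial state is s_k = {(v_ι,0,…,0)}. A state is in Acc if one of its edges has its label in Z.

Let c ∈ C_k, let d be a joint action of b₁,…,b_l, and let o ∈ O_{b₁}. Let α assign an action α_{j,n} of t_j to each n occurring in coordinate j of K. Using injective encodings ⟨·,·⟩ into ℕ, define K[c,α,d,o] as the set of edges

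  (w, ⟨u₁,[w]_{t₁}⟩, …, ⟨u_m,[w]_{t_m}⟩)

such that (v,u) ∈ K and w ∈ o ∩ δ(v, c, α_{1,u₁},…,α_{m,u_m}, d) for some v.

The players b₁,…,b_l have the same observation, so o records a joint action act(o) of these players. Reading ∃ as a disjunction and ∀ as a conjunction, set

  Δ(K,c) = ⋁_α Q′₁d₁ … Q′_l d_l ⋁_{o : act(o)=d} (ō, K[c,α,d,o]),

where ō is the class of O_k containing o.

We show that val satisfies the recurrence defining ⟦·⟧. A strategy consists of a first action and independently chosen residuals. Fix the first actions α of the team, let c = σ(ε), and write d for the first actions of β. The matrix at horizon h+1 is

  ⋁_{o : act(o)=d} φ_o,

where φ_o is the matrix at horizon h for K[c,α,act(o),o] and σ/o. The variables of φ_o are the residuals β/o, and the residuals τ_{j,n}/o′ for the classes o′ ⊆ o of t_j. Every class of t_j lies in a unique o. Hence distinct formulas φ_o have disjoint variables, and none of them involves d.

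Let e_o be the value of φ_o under its own quantifiers, and consider

  Q′₁d₁ … Q′_l d_l ⋁_{o : act(o)=d} e_o.  (3)

If (3) is true, the existential side wins the evaluation game at horizon h+1 with first actions α. It chooses its components of d by a winning strategy for (3). For each o with e_o true, it chooses its residuals under o by a winning strategy for φ_o. If (3) is false, the universal side wins in the same way, using the classes o with e_o false. This proves the recurrence, so ⟦K⟧_h = val_h(K,·).

The order is a strong wqo by Theorem 3. For (W1), let K ⊆ f(K′) and let τ be a witness for K. Put τ′_{j,n} = τ_{j,f_j(n)}. Every edge of K has a preimage in K′ with the same position and the same strategies, so τ′ is a witness for K′.

For (W2), let N be the number of profiles (σ,β) restricted to words of length below h. For each j ≤ h and each restricted σ with val_j(K,σ) true, fix a witness τ. For each restricted β that makes the matrix true, keep one edge of K responsible for this. The kept edges form a hypergraph with at most (h+1)N edges and the same values as K up to horizon h. After a bijective renaming, its entries are below (h+1)N. Take for S_h all hypergraphs with such entries.

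**From level i to level i−1.** The new states are the finite sets P of old states, and s_{i−1} = {s_i}. Suppose first that Q_i = ∃. We arrange that

  ⟦P⟧_h(σ) iff ∃σ_i ⋀_{s∈P} ⟦s⟧_h(σ,σ_i).  (4)

Declare P accepting if P ⊆ Acc, and put

  Δ′(P,c) = ⋁_{c_i} ⋁_Y ⋀_{o∈O_i} (ō, {s : (o,s) ∈ Y}).

Here c_i is an action of a_i, and ō is the class of O_{i−1} containing o. The set Y ranges over the sets of atoms of ⋀_{s∈P} Δ(s,(c,c_i)) that satisfy this formula. The residuals σ_i/o can be chosen independently, so (4) follows by induction on h. By (4), property (W1) holds for ≤_∧.

If Q_i = ∀, use the dual construction. A set P is accepting if it meets Acc. In Δ′, conjunctions and disjunctions are exchanged, and Y ranges over the sets of atoms whose falsity forces ⋁_{s∈P} Δ(s,(c,c_i)) to be false. Then ⟦P⟧_h(σ) is the value of ∀σ_i ⋁_{s∈P} ⟦s⟧_h(σ,σ_i), and (W1) holds for ≤_∨.

In both cases the order is a strong wqo by Lemma 2, and the subsets of S_h witness (W2). At every level, monotonicity in h follows from the descriptions of ⟦·⟧. ∎

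### D. Proof of Theorem 2(2)

**Decidability.** At level 0 there are no strategies left. Each set U_h = {s : ⟦s⟧_h holds} is upward closed, membership in it is decidable, and U_{h+1} is determined by U_h through Δ.

*Reachability.* The U_h form an increasing chain of upward-closed sets in a wqo, so U_h = U_{h+1} for some h. The chain is constant from then on. By (W2), we can test this equality on S_{h+1}. We find such an h and check whether s₀ ∈ U_h, which is correct by Lemma 4.

*Safety.* The U_h decrease. Let the *rank* of s be the least h with s ∉ U_h, or ∞ if there is none. Rank is monotone in s, and we must decide whether s₀ has rank ∞.

Build a tree with root s₀. A node labelled s is a false leaf if s ∉ U₀. Otherwise it is a true leaf if some proper ancestor has a label s′ ≤ s. In all other cases its children are the states in Δ(s). The tree is finite, by the wqo property and König's lemma. Evaluate it from the leaves using Δ.

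If s has rank ∞, the finite formula Δ(s) is satisfied by the states of rank ∞. So, by induction from the leaves, all nodes of rank ∞ evaluate to true.

Conversely, we show by induction that a node of finite rank h evaluates to false if all its proper ancestors have larger rank. Such a node is not a true leaf, as rank is monotone. If h = 0, it is a false leaf. Otherwise Δ(s) is false under U_{h−1}. The children outside U_{h−1} have rank below h and so evaluate to false, and hence so does the node. Thus the root evaluates to true exactly when s₀ has rank ∞.

**Lower bounds.** By Lemma 7 below, it suffices to treat ∃t∀b E with b ≺ t.

A *reset machine* has finitely many control states, and counters that start at zero. Each transition does nothing, increments a counter, decrements a positive counter, or resets a counter to zero. Control-state reachability and the existence of an infinite run are Ackermann-hard [21]. The existence of a run visiting a control state infinitely often is undecidable [22], [23]. These results transfer from lossy counter machines, since replacing their zero tests by resets preserves the possible sequences of control states.

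A position of our game holds a control state, a pending transition, a *token*, a *verdict*, and the last actions. The token is either *main* or a counter name, and is initially main. The verdict is initially absent and can be set once, to *win* or *lose*. Player t sees everything. Player b sees only the control state, the pending transition and his own actions. The first pending transition is a dummy that changes nothing.

In each step, t plays *keep* or *spend*, and b plays *go* or *challenge*.

- On *challenge*, the verdict is win if the pending transition is not a decrement. If it decrements j, the verdict is win when the token is j and t spends, and lose otherwise.
- On *go*, the transition is executed. An increment of j lets Nature turn a main token into j. A token j loses if j is reset, or if j is decremented and t spends. Nature then selects a transition from the new control state, and the verdict is lose if there is none.

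Let *at* hold when there is no verdict and the control state is the target. The three goals are F(win ∨ at), G ¬lose and GF(win ∨ at). For the first, we add an idle loop at the target.

Suppose the machine has a run of the required kind. Along its sequence of transitions, let t spend in exactly one undecided play with token j at each decrement of j. The number of such plays then equals the value of counter j. If b challenges along this sequence, some play is won. If he does not, the play with the main token satisfies the goal.

Conversely, fix a strategy of t. Let b challenge exactly when a decrement of j is pending and t spends in no undecided play with token j and the current view of b. Then no play is won. Along a view without challenges, the number of undecided plays with token j never exceeds the value of counter j, so every executed decrement is legal. A play that satisfies the goal therefore yields a run of the required kind. ∎

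## V. The remaining patterns

### A. Twin systems

We use a variant of the construction of Pnueli and Rosner [6], in which every constraint is a condition on the current states of two separate machines.

A *twin system* consists of:

- finite sets S of states and X of outputs, and an initial state s₀;
- an update function μ : S × {0,1} × X → S;
- a non-empty set In(s,s′) ⊆ {0,1}² for each pair of states, with In(s₀,s₀) = {(0,0)};
- a set Fin ⊆ S of final states and a set Bad ⊆ S² of bad pairs.

Every pair with exactly one final component is bad. The state s₀ is not final and (s₀,s₀) is not bad.

Two copies start in s₀. Each has a *program*, which maps its past inputs to its next output. At each step of a *run*, the copies receive a pair of inputs allowed by In and update their states. A run stops at the first pair that is bad or has a final component. It is *lost* if this pair is bad, and *won* otherwise.

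A pair of programs *succeeds for safety* if no run is lost. It *succeeds for reachability* if every run is won.

**Lemma 6.** *For each notion of success, it is undecidable whether some pair of programs succeeds. This holds under the promise that, if so, some pair of identical programs succeeds.*

*Proof.* Take a deterministic Turing machine on a blank tape with cells 1,2,…. Assume that its head starts in cell 1 and stays there in the first step, and that a halting configuration repeats forever.

Each copy receives input 1 at most once. Copy 1 receives it at any step after the first, or never. Copy 2 receives it at the same step as copy 1 or at the next one. A copy signalled at step i+1 is responsible for cell i. At each step n+3 ≥ i+2, it is meant to output the contents of cells i−1, i and i+1 at time n, including the head and its state.

Finitely many states suffice to record the step number up to 3, whether the signal has come and whether it has just come, its parity, whether i = 1, and the last two triples. We declare a pair bad if one of these checks fails.

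- A copy's first triple has a blank right entry. Its middle entry is the initial head symbol if i = 1, and blank otherwise.
- The left entry for cell 1 is always the border symbol.
- Each later middle entry follows from the preceding triple by the machine's rule.
- When both copies output triples, these are equal if the cells are equal, and overlap correctly if the cells are adjacent.

As long as no run has stopped, induction on n shows that both programs output the true triples.

For safety, take Fin = ∅ and also declare halting symbols bad. Success is then possible exactly when the machine does not halt.

For reachability, add a stop bit to the outputs, and make a state final if this bit was just set. It is bad to stop alone, to stop before step 3, or to stop with a non-halting head as middle entry.

Suppose a pair succeeds, and let N be the first step at which a run stops. Order the input histories of length N−1 by signal time, with "no signal" last. Equal histories occur together in some run, and so do consecutive ones. Hence both programs stop at step N on all of them, and the machine has halted by time N−3. Conversely, if it halts at time n, the truthful program that stops at step n+3 succeeds.

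In both versions, the two copies can use the same truthful program. ∎

### B. Six obstructions

We say that Π *contains* Π′ if Π′ is obtained from Π by swapping and by the following operations:

- deleting a player;
- enlarging the preorder;
- replacing a final ∀b E by A, when b is strictly above all other players.

**Lemma 7.** *If Π contains Π′, model checking for Π′ reduces to model checking for Π with the same goal.*

*Proof.* Restore a deleted player d with a single action, and let ∼_d be the intersection of the ∼_a over the remaining a ≼ d. The empty intersection is V². Enlarging the preorder only restricts the class of games. For the last operation, let a perfectly informed player b make Nature's choices, recording his actions in a component that only he sees. ∎

The *obstructions* are the following patterns. In the first two, a and a′ are incomparable. In the others, b ≡ c ≺ f ≡ g.

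| | Prefix | | Prefix |
|---|---|---|---|
| N1 | ∃a ∃a′ A | N4 | ∃f ∀g ∃b A |
| N2 | ∃a ∀a′ E | N5 | ∃f ∀b ∃g A |
| N3 | ∃f ∀g ∀b E | N6 | ∃f ∀c ∃g ∀b E |

**Proposition 1.** *For each obstruction, model checking is undecidable both for reachability goals and for safety goals.*

*Proof.* We reduce from Lemma 6. Positions carry a verdict that can be set once, and the goal is F win or G ¬lose. A *failing run* is a run that witnesses that a pair of programs does not succeed. It is lost at some step or, for reachability only, never stops. A *selector* is a map κ with κ(s,s′) ∈ In(s,s′) for all s,s′.

**N1.** This is the classical case. Nature supplies the inputs, and each player acts as the program of one copy, seeing only its inputs and outputs.

**N2.** In the first step Nature chooses a *role* r ∈ {1,2}. At every step, a′ plays a selector and a predicted pair of outputs, and the game updates both copies accordingly. Simultaneously, a plays an output. If it differs from the prediction for copy r, the verdict is win. Otherwise a verdict is given when the simulated run stops: win if it is won and lose if it is lost. Player a sees only r, the inputs of copy r and his own actions. Player a′ sees only his own actions.

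Suppose that a uses a successful program. If some prediction is wrong up to the stopping step, Nature takes the role of the first wrong prediction. Otherwise the simulated run is a true run. In both cases the goal holds. Conversely, a strategy of a defines a pair of programs, and a′ defeats it by playing out a failing run.

**The games for N3–N6.** A role r is chosen in the first step, and only copy r is simulated. Player f supplies its outputs. The position stores its latest *record* (old state, input, new state). A pair of records is *legal* if its inputs are allowed by its old states, and *bad* if its new states form a bad pair.

Players f and g see the whole position. Players b and c see only the actions of b and c and the public *calls* described below. The tasks are distributed as follows.

| | Role | Inputs | Foul calls | Error calls |
|---|---|---|---|---|
| N3 | Nature | g | Nature | b |
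| N4 | Nature | g | b | Nature |
| N5 | g | Nature | g | b |
| N6 | Nature | g | none | b |

Player g has exactly two actions. In N5 they select the role in the first step, and afterwards mean calling or not calling. The actions of b are *go*, *call* and the pairs of records. The actions of c are selectors.

In each step after the first, b may call. If he plays go, the other caller may call. If nobody calls, the verdict is win when the copy is in a final state, and otherwise the copy makes a transition.

A call made in step n+1 freezes the record of step n; we say it is made *after step n*. It is followed by one *audit* step, in which b must name a pair of records.

Player b *cheats* if he plays an action not allowed at that step, or if the r-th record he names is not the stored one. The verdict then goes against him: it is win if b is universal and lose if b is existential. Otherwise the audit is decided by the named pair:

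- after a foul call, the verdict is win if the pair is illegal, and lose otherwise;
- after an error call in N3–N5, it is lose if the pair is legal and bad, and win otherwise;
- in N6, let κ be the selector played by c in the audit step. The verdict is lose if the pair is bad or its inputs differ from κ applied to its old states, and win otherwise.

The other actions of c have no effect. Since b does not see the role, he names the same pair in both roles. So either he names the true pair or he cheats in some role.

**N3–N5, positive instances.** Let f use a successful program in both roles. Fix an input sequence for each role on the history without calls. Let n be the first step whose pair of records is illegal or ends in final states, and let n = ∞ if there is none. For reachability, n is finite. No pair up to step n is both legal and bad.

In N3, the strategy of g fixes these sequences. If b departs from go by step n+1, some role gives the verdict win. Otherwise Nature calls foul after step n if that pair is illegal, and makes no call if it is not. In every case some outcome satisfies the goal.

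In N4, the strategy of g again fixes the sequences, and b knows it. He calls foul after step n if that pair is illegal, makes no other call, and always names the true pair. All outcomes satisfy the goal.

In N5, fix the strategy of b. What remains is a perfect-information reachability or safety game between g and Nature, which is determined. A strategy of Nature fixes the two input sequences. The argument for N3 then gives a role and a choice of call with which g beats it. So g has a winning strategy.

**N3–N5, negative instances.** On histories without calls, a strategy of f defines a pair of programs. Take a failing run, lost at step n, with n = ∞ if it never stops. The universal side supplies its inputs. This requires no knowledge of the role in the first step, where both inputs are 0.

In N3 and N5, b calls error after step n and always names the true pair. An earlier foul call concerns a legal pair and gives lose. So no play with these inputs satisfies the goal.

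In N4, if b departs from go by step n+1, some role gives lose. Otherwise Nature calls error after step n, and again some role gives lose. If n = ∞ and b always plays go, the play without calls never reaches win.

**N6.** A strategy of c determines the selector κ_n that he would play in an audit after step n.

On a positive instance, f uses a successful program. Player g, who is quantified after c, supplies at step n the inputs that κ_n prescribes for the true pair of states. This produces a run. Any departure of b from go before a verdict gives win in some role, and if b always plays go the goal holds as well.

On a negative instance, let c play a constant action outside audits. The strategy of f then defines a pair of programs. Choose a failing run, and let κ_n prescribe its n-th inputs. Given the strategy of g, player b calls after the first step at which the inputs leave this run or the run is lost, and names the true pair. Both roles give lose. If there is no such step, the goal is reachability and win is never reached. ∎

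### C. Proof of Theorem 2(3)

By duality, Lemma 7 and Proposition 1, it suffices to show that a normal pattern containing neither an obstruction nor the dual of one has type I or II. We may assume that it has players. Let B be its last block, which is universal.

**Incomparable players.** Let a and a′ be incomparable, with a quantified first. If a′ were universal, we would get N2 or the dual of N1. So a′ is existential. In particular, each member of B is comparable with every player.

Choose a greatest b ∈ B and place it last. Put

  L = {a : a ≼ b},  T = {a : b ≺ a}.

Every player is in L or T. Two incomparable members of L would both be strictly below b. Keeping them and b, and replacing ∀b E by A, would give N1 or the dual of N2. Hence L is totally preordered.

**Cuts.** Fix d ∈ L. Call a player *fine* if he is strictly above d, and *coarse* otherwise. The preorder can be enlarged to the one with just these two levels.

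We claim that *if a fine player lies in an earlier block than a coarse player, then all fine players lie in a single block.*

Assume the premise, and suppose first that B contains a fine player g. Choose a fine f and a coarse c in a later block, with their blocks as close as possible. These blocks are adjacent, so the two quantifiers are opposite. We obtain ∃f∀c∀g E, which is N3 after swapping, or ∀f∃c∀g E, the dual of N5. So all members of B are coarse.

Now suppose that fine players f and g lie in different blocks, with f first and the blocks as close as possible.

- If their quantifiers are opposite, we obtain ∃f∀g∀b E, which is N3, or ∀f∃g∀b E, the dual of N4.
- If their quantifiers agree, a coarse player c with the opposite quantifier lies between them. We obtain ∃f∀c∃g∀b E, which is N6, or ∀f∃c∀g E, the dual of N5.

This proves the claim.

**Conclusion.** Take d = b. The fine players are those of T, and they all precede B. So T lies in a single block. If that block is universal, T is totally preordered by the first step.

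Next take d ≺ b. Then b is fine, so by the claim no player strictly above d lies in an earlier block than d.

Sort each block, listing its members of L in increasing order and then its members of T. The prefix now begins with the players strictly below b, in increasing order. The remaining players are those equivalent to b, together with the consecutive members of T, and b is last. This is the form (1), so the pattern has type I or II. This completes the proof of Theorem 2. ∎

## VI. Outlook

Theorem 2 settles which combinations of quantifier order and information order are decidable for one-goal sentences. Neither inversions nor forks cause undecidability on their own. What matters is their position in the prefix, their polarity relative to Nature, and the kind of goal.

The classification concerns all games that respect a pattern. It does not classify individual arenas, or sentences that combine several goals under different bindings. Within type II, the exact complexity is open: our lower bound is Ackermannian, and we do not know how it grows with the size of the team or the number of outer alternations.
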